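\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newenvironment{tfae}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\OrdGrp}{\mathbf{OrdGrp}}
\newcommand{\VGrp}{V\text{-}\Grp}
\newcommand{\VSym}{\VGrp_{\mathrm{sym}}}
\newcommand{\VMon}{V\text{-}\Mon}
\newcommand{\VCat}{V\text{-}\mathbf{Cat}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zv}[1]{\ZZ\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

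\begin{document}
\title[Protomodular and Mal'tsev $V$-groups]{Protomodular and Mal'tsev $V$-groups\\ over an arbitrary quantale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the protomodular, the weakly protomodular and the Mal'tsev objects of the category of $V$-groups, for every commutative and unital quantale $V$. This removes all the hypotheses on $V$ from a theorem of Clementino and Montoli, who treated the case $\otimes=\wedge$. In general the three classes are distinct, and a protomodular object need not be symmetric. We also find all the quantales for which symmetric $V$-groups form a protomodular, or a Mal'tsev, category. Finally, we describe the stably strong points, we solve a problem of Clementino and Ruivo by showing that they are not closed under equalizers, and we enlarge the known class of points relative to which $V$-groups are protomodular.
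\end{abstract}
\maketitle

\section{Introduction}

In \cite{CM}, Clementino and Montoli introduced the category $\VGrp$ of groups with a compatible $V$-category structure, where $(V,\otimes,k)$ is a commutative and unital quantale. It covers the preordered groups of \cite{CMFM} as well as metric, ultrametric and probabilistic metric groups. This category is usually far from protomodular, so they looked for its protomodular and Mal'tsev \emph{objects}, two notions which had been used in \cite{MRV} to single out groups among monoids. Their main theorem \cite[Theorem 6.5]{CM} concerns \emph{cartesian} quantales, those with $\otimes=\wedge$. It says that in this case the protomodular, the Mal'tsev and the strongly unital objects all coincide with the symmetric $V$-groups. For the remaining \emph{integral} quantales (those with $k=\top$) they obtained a necessary condition for strong unitality \cite[Proposition 6.4]{CM}. The case $k\neq\top$, in which $\VGrp$ is not pointed, was left aside. \\

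The subject has since developed in several directions. The analogous objects among right-preordered groups were found in \cite{CM25}, and it was shown in \cite{CRod} that $\VGrp$ is protomodular relative to strong monomorphisms. Clementino and Ruivo \cite{CRu} asked whether the category $\OrdGrp$ of preordered groups is $S$-protomodular for some class $S$ larger than that of the points with the product order. The natural candidate is the class of stably strong points, and they left open whether it is closed under equalizers. More recently, $S$-protomodularity for the points with the product structure was proved for $\VGrp$ in \cite{CM26}, again with $V$ cartesian. To our knowledge, the protomodular and Mal'tsev objects have not been determined beyond the cartesian case. \\

Our purpose is to determine them with no assumption on $V$. For a $V$-group $(Y,b)$ put $\nu(y)=b(0,y)$. We prove in Theorem \ref{main} that $Y$ is a protomodular, a weakly protomodular, or a Mal'tsev object if, and only if, for all $y\in Y$ and all $v\leq\nu(y)$ one has, respectively,
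\begin{align}
v&\leq v\otimes\bigl(k\wedge(v\otimes\nu(-y))\bigr),\tag{P}\label{P}\\
v&\leq \nu(y)\otimes\bigl(k\wedge(v\otimes\nu(-y))\bigr),\tag{W}\label{W}\\
v&\leq v\otimes v\otimes\nu(-y).\tag{M}\label{M}
\end{align}
For $\otimes=\wedge$ each condition reduces to $\nu(y)\leq\nu(-y)$, that is, to symmetry. Outside this case the picture changes. If $V$ is integral but not cartesian, there are no Mal'tsev objects at all, while the strongly unital objects are exactly the weakly protomodular ones. If $V$ is not integral, there may be Mal'tsev objects which are not protomodular, and protomodular objects which are not symmetric. \\

We fix the notation in Section \ref{s:prelim}, and we characterize the stably strong points in Section \ref{s:points}. The classification of objects follows in Section \ref{s:objects}, together with its extension to $V$-monoids. In Section \ref{s:sym} we find the exact range of two conclusions of \cite{CM}: the protomodularity of the category of symmetric $V$-groups, and the identification of its objects with the protomodular and Mal'tsev ones. Section \ref{s:rel} answers both questions of \cite{CRu}. Stably strong points are not closed under equalizers, and yet there is a class $\cS$, strictly larger than the one of \cite{CMFM,CM26}, for which $\VGrp$ is $\cS$-protomodular. The proof of strictness, and only that proof, uses Osin's small cancellation theory.

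\section{$V$-groups and their points}\label{s:prelim}

Throughout, $V$ is a complete lattice with a commutative monoid structure $(\otimes,k)$ which preserves arbitrary joins in each variable. We write $uv$ for $u\otimes v$ and $v^n$ for tensor powers, with $v^0=k$. Products take precedence over lattice operations, so that $k\wedge uv$ means $k\wedge(u\otimes v)$. \emph{We assume neither that $k=\top$ nor that the underlying lattice of $V$ is a frame.} Groups are written additively, and need not be abelian.

A \emph{$V$-group} \cite{CM} is a group $X$ with a $V$-category structure $a$ for which $+\colon X\otimes X\to X$ is a $V$-functor. Such a structure is invariant under translations on both sides. It is therefore determined, through $a(x,x')=\nu(x'-x)$, by the map $\nu=a(0,-)\colon X\to V$, which we call the \emph{norm} of $X$. Norms are exactly the maps satisfying, for all $x,x'\in X$,
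\[k\leq\nu(0),\qquad \nu(x)\nu(x')\leq\nu(x+x'),\qquad \nu(x'+x-x')=\nu(x).\]
We use the letter $\nu$ for the norm of any $V$-group. The morphisms of $\VGrp$ are the homomorphisms $f$ with $\nu(x)\leq\nu(f(x))$ for all $x$. A $V$-group is \emph{symmetric} if $\nu(-x)=\nu(x)$ for all $x$, and $\VSym$ is the corresponding full subcategory.

Limits are formed as in $\Grp$, the norm of an element being the meet of the norms of its components. In particular the monomorphisms are the injective morphisms, and $\VSym$ is closed under limits. The trivial group is initial with the norm $k$, and terminal with the norm $\top$. For $v\in V$, let $\Zv v$ be the group $\ZZ$ with
\[\nu(n)=v^n\ \text{ for }n\geq0,\qquad \nu(n)=\bot\ \text{ for }n<0.\]
Morphisms $\Zv v\to Y$ correspond to the elements $y\in Y$ with $v\leq\nu(y)$.

Let $j_i\colon X_i\to A$ be homomorphisms from $V$-groups to a group $A$. A \emph{decomposition} of $a\in A$ is an expression $a=a_1+\dots+a_l$, with $l\geq0$, in which each $a_p$ is conjugate to $j_{i_p}(x_p)$ for a chosen $x_p\in X_{i_p}$. Its \emph{weight} is $\nu(x_1)\cdots\nu(x_l)$. Let $\mu(a)$ be the join of the weights of all the decompositions of $a$. Since decompositions can be concatenated and conjugated, $\mu$ is a norm. It is the \emph{final norm}: a homomorphism $h$ from $(A,\mu)$ to a $V$-group is a morphism precisely when all the $hj_i$ are.

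Two morphisms with common codomain in a finitely complete category are \emph{jointly strongly epimorphic} when they do not both factor through a proper subobject.

\begin{lemma}\label{jse}
Let $j_1,j_2$ be morphisms of $\VGrp$ whose images generate the underlying group of their common codomain $A$, and let $\mu$ be their final norm. They are jointly strongly epimorphic if, and only if, $\nu\leq\mu$ on $A$. The same holds in $\VSym$.
\end{lemma}

\begin{proof}
A subobject through which $j_1$ and $j_2$ factor is the group $A$ with a norm lying between $\mu$ and $\nu$, and $(A,\mu)$ is such a subobject. If the domains are symmetric then so is $\mu$, because reversing and negating a decomposition of $a$ gives one of $-a$ with the same weight.
\end{proof}

A \emph{point} over $Y$ is a pair of morphisms $f\colon A\to Y$, $s\colon Y\to A$ with $fs=1_Y$. It is \emph{strong} if, for every morphism $C\to Y$, the projection $C\times_YA\to A$ and $s$ are jointly strongly epimorphic. It is \emph{stably strong} if all its pullbacks are strong.

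\begin{definition}[\cite{MRV,GM,GMRV}]
An object $Y$ of a finitely complete category is
\begin{enumerate}
\item \emph{protomodular} if all points over $Y$ are stably strong;
\item \emph{weakly protomodular} if all points over $Y$ are strong;
\item a \emph{Mal'tsev object} if, for any points $(f\colon A\to Y,s)$ and $(f'\colon A'\to Y,s')$, the morphisms $\langle1,s'f\rangle\colon A\to A\times_YA'$ and $\langle sf',1\rangle\colon A'\to A\times_YA'$ are jointly strongly epimorphic.
\end{enumerate}
In a pointed category, $Y$ is \emph{strongly unital} if the point $(\pi_2\colon Y\times Y\to Y,\langle1,1\rangle)$ is stably strong.
\end{definition}

A finitely complete category is protomodular exactly when all its points are strong, and it is a Mal'tsev category exactly when all its objects are Mal'tsev objects \cite{B91,B96,MRV}.

Given a point $(f\colon A\to Y,s)$ in $\VGrp$, let $K$ be the pullback of $f$ along the morphism from the initial object. It is the kernel of the homomorphism $f$, with the norm
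\[\kappa(x)=k\wedge\nu(x),\]
which is invariant under conjugation by $A$. The inclusion $K\to A$ factors through every projection $C\times_YA\to A$. Hence, by Lemma \ref{jse}, the point is strong if, and only if, $\nu\leq\mu$, where $\mu$ is the final norm for $K\to A$ and $s$. The summands of a decomposition that come from $K$ can be moved to the left, at the cost of conjugating them, and then added up. Thus
\begin{equation}\label{mu}
\mu(a)=\bigvee\kappa(x)\,\nu(y_1)\cdots\nu(y_l),
\end{equation}
the join being over all expressions $a=x+a_1+\dots+a_l$ with $x\in K$ and $a_i$ conjugate to $s(y_i)$.

\section{Stably strong points}\label{s:points}

For a point $(f\colon A\to Y,s)$ and $a\in A$, we put
\[\delta(a)=\bigvee_{x\in K}\kappa\bigl(x+a-x-sf(a)\bigr).\]

\begin{theorem}\label{ss}
For a point $(f\colon A\to Y,s)$ in $\VGrp$, the following conditions are equivalent:
\begin{tfae}
\item it is stably strong;
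\item for every $v\in V$, its pullback along every morphism $\Zv v\to Y$ is strong;
\item $v\leq v\,\delta(a)$ whenever $a\in A$ and $v\leq\nu(a)$.
\end{tfae}
\end{theorem}

\begin{proof}
Note that pulling back a point does not change the $V$-group $K$. The implication (i)$\implies$(ii) is trivial.

(ii)$\implies$(iii): Let $v\leq\nu(a)$ and $y=f(a)$. Then $v\leq\nu(y)$, so $1\mapsto y$ defines a morphism $\Zv v\to Y$. Let $P=\Zv v\times_YA$, with its section $n\mapsto n\sigma$, where $\sigma=(1,s(y))$. By hypothesis $v=\nu(1,a)\leq\mu(1,a)$.

Consider an expression for $(1,a)$ as in \eqref{mu}, of weight different from $\bot$. The integers occurring in it are non-negative, and their sum is $1$. So one of them is $1$, and the others contribute the summand $0$ and the factor $k$. The expression is therefore
\[(1,a)=(0,x')+g+\sigma-g,\]
with $x'\in K$ and $g\in P$, and its weight is $\kappa(x')v$. We can write $g=(0,-x)+n\sigma$ with $x\in K$ and $n\in\ZZ$. Then $a=x'-x+s(y)+x$, whence $x+a-x-s(y)=x+x'-x$. This shows that $\kappa(x')\leq\delta(a)$, and so $\mu(1,a)\leq v\,\delta(a)$.

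(iii)$\implies$(i): Take a morphism $C\to Y$ and an element $(c,a)\in C\times_YA$, of norm $v=\nu(c)\wedge\nu(a)$. For each $x\in K$, this element is conjugate to
\[(c,x+a-x)=\bigl(0,x+a-x-sf(a)\bigr)+\bigl(c,sf(a)\bigr),\]
where the last summand is the image of $c$ under the section. Taking the join over $x$ we get $\mu(c,a)\geq\delta(a)\nu(c)\geq\delta(a)v\geq v$.
\end{proof}

\begin{corollary}
A point $(f\colon A\to Y,s)$ of preordered groups is stably strong if, and only if, for every $a\geq0$ in $A$ there is $x\in\ker f$ with $x+a-x\geq sf(a)$. \hfill$\Box$
\end{corollary}

\section{Protomodular and Mal'tsev objects}\label{s:objects}

We shall test all three properties on a single family of points. The use of points defined on coproducts comes from the characterizations of groups among monoids in \cite{MRV,GM}; what we have to add is a control of the norms.

Fix a $V$-group $Y$, an element $y\in Y$ and $v\leq\nu(y)$. Let $T$ be the coproduct of $Y$ and $\Zv v$, that is, the free product $Y*\ZZ$ with the final norm. We denote by $s\colon Y\to T$ the inclusion and by $t$ the generator of $\ZZ$, so that $v\leq\nu(t)$. Let $f\colon T\to Y$ be the morphism with $fs=1_Y$ and $f(t)=y$. We call $(f,s)$ the \emph{test point} of $(y,v)$.

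\begin{prop}\label{test}
The test point of $(y,v)$ has the following properties.
\begin{enumerate}
\item $\delta(t)\leq k\wedge v\nu(-y)$.
\item The final norm $\mu$ for $K\to T$ and $s$ satisfies $\mu(t)\leq\nu(y)\bigl(k\wedge v\nu(-y)\bigr)$.
\item The final norm $\mu'$ for $\langle1,sf\rangle,\langle sf,1\rangle\colon T\to T\times_YT$ satisfies $\mu'(t,t)\leq v^2\nu(-y)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an observation about $Y$.
\begin{itemize}
\item[($*$)] If $0$ is the sum, in some order, of conjugates of $y,y_1,\dots,y_l$ (one of each), then $\nu(y_1)\cdots\nu(y_l)\leq\nu(-y)$.
\end{itemize}
Indeed, write the sum as $z+y'+z'=0$, where $y'$ is the conjugate of $y$. Then $-y'=z'+z$ is a sum of conjugates of the $y_i$, and $\nu(-y')=\nu(-y)$.

Define group homomorphisms $d\colon T\to\ZZ$ and $r\colon T\to Y$ by $ds=0$, $d(t)=1$ and $rs=1_Y$, $r(t)=0$. We claim that
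\begin{equation}\label{deg1}
x\in K\text{ and }d(x)=1\quad\implies\quad\nu(x)\leq v\nu(-y).
\end{equation}
Take a decomposition of $x$ with respect to the coproduct inclusions, of weight different from $\bot$. Only non-negative multiples of $t$ occur in it, and we may discard those equal to $0$, whose norm in $\Zv v$ is $k$. Since $d(x)=1$, what remains is one conjugate of $t$ together with conjugates of some elements $s(y_1),\dots,s(y_l)$, and the weight is $v\,\nu(y_1)\cdots\nu(y_l)$. Applying $f$ and then ($*$), we see that this weight is at most $v\nu(-y)$. This proves \eqref{deg1}.

(1) For $x\in K$, apply \eqref{deg1} to the element $x+t-x-s(y)$.

(2) Let $t=x+a_1+\dots+a_l$ be as in \eqref{mu}. Applying $d$ gives $d(x)=1$, so $\kappa(x)\leq k\wedge v\nu(-y)$ by \eqref{deg1}. Applying $f$ writes $y$ as a sum of conjugates of the $y_i$, so $\nu(y_1)\cdots\nu(y_l)\leq\nu(y)$.

(3) Since $T$ carries a final norm, $\mu'$ is also the final norm for the homomorphism $\langle s,s\rangle$ defined on $Y$ and the two homomorphisms $1\mapsto(t,s(y))$ and $1\mapsto(s(y),t)$ defined on $\Zv v$. Take a decomposition of $(t,t)$ with respect to these three, of weight different from $\bot$, and discard the zero multiples as before. Applying $d$ to each coordinate, we find that it consists of exactly one conjugate of $(t,s(y))$, exactly one conjugate of $(s(y),t)$, and conjugates of some elements $(s(y_i),s(y_i))$, $1\leq i\leq l$. Its weight is $v^2\nu(y_1)\cdots\nu(y_l)$. Now apply $r$ to the first coordinate. This sends $(t,t)$ and $(t,s(y))$ to $0$, $(s(y),t)$ to $y$, and $(s(y_i),s(y_i))$ to $y_i$. By ($*$), the weight is at most $v^2\nu(-y)$.
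\end{proof}

\begin{theorem}\label{main}
Let $V$ be any commutative and unital quantale, and let $Y$ be a $V$-group. In $\VGrp$:
\begin{enumerate}
\item $Y$ is a protomodular object if, and only if, $v\leq v\bigl(k\wedge v\nu(-y)\bigr)$ for all $y\in Y$ and $v\leq\nu(y)$;
\item $Y$ is a weakly protomodular object if, and only if, $v\leq\nu(y)\bigl(k\wedge v\nu(-y)\bigr)$ for all $y\in Y$ and $v\leq\nu(y)$;
\item $Y$ is a Mal'tsev object if, and only if, $v\leq v^2\nu(-y)$ for all $y\in Y$ and $v\leq\nu(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that the conditions are necessary, consider the test point of $(y,v)$, and recall that $v\leq\nu(t)$. If $Y$ is protomodular, then $v\leq v\,\delta(t)$ by Theorem \ref{ss}. If $Y$ is weakly protomodular, then $v\leq\mu(t)$, and if $Y$ is a Mal'tsev object, then $v\leq\mu'(t,t)$. In each case Proposition \ref{test} gives the required inequality.

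For the converse, let $(f\colon A\to Y,s)$ be any point, $a\in A$, $y=f(a)$ and $v\leq\nu(a)$. Then $v\leq\nu(y)$ and
\[\delta(a)\geq\kappa(a-s(y))\geq k\wedge v\nu(-y).\]
So \eqref{P} implies that the point is stably strong, by Theorem \ref{ss}. Moreover, taking $v=\nu(a)$, the identity
\begin{equation}\label{dec1}
a=(a+s(-y))+s(y)
\end{equation}
gives $\mu(a)\geq\bigl(k\wedge v\nu(-y)\bigr)\nu(y)$. So \eqref{W} implies that the point is strong.

Finally, let $(f'\colon A'\to Y,s')$ be a second point, let $(a,a')\in A\times_YA'$ lie over $y$, and let $v=\nu(a)\wedge\nu(a')\leq\nu(y)$ be its norm. The identity
\begin{equation}\label{dec2}
(a,a')=(a,s'(y))+(s(-y),s'(-y))+(s(y),a')
\end{equation}
shows that the images of $\langle1,s'f\rangle$ and $\langle sf',1\rangle$ generate the pullback, and that their final norm at $(a,a')$ is at least $\nu(a)\nu(-y)\nu(a')\geq v^2\nu(-y)$. By Lemma \ref{jse}, \eqref{M} implies that $Y$ is a Mal'tsev object.
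\end{proof}

We now specialize to the pointed case, $k=\top$. Here $uv\leq u\wedge v$ always holds, and we call $u\in V$ \emph{cartesian} if $uv=u\wedge v$ for all $v$. It is equivalent to ask that $uv=v$ for all $v\leq u$, since then $u\wedge w=u(u\wedge w)\leq uw$ for every $w$.

\begin{theorem}\label{integral}
Assume that $k=\top$. For a $V$-group $Y$, the following conditions are equivalent:
\begin{tfae}
\item $Y$ is a strongly unital object;
\item $Y$ is a weakly protomodular object;
\item $Y$ is symmetric, and $\nu(y)$ is cartesian for every $y\in Y$.
\end{tfae}
Moreover, $Y$ is a protomodular object if, and only if, it is a Mal'tsev object, if, and only if, $Y$ is symmetric and $\otimes=\wedge$.
\end{theorem}

\begin{proof}
For the point $(\pi_2,\langle1,1\rangle)$ and $a=(0,y)$ we have $\nu(a)=\nu(y)$. Since $a$ commutes with the kernel, $\delta(a)=\nu(-y,0)=\nu(-y)$. By Theorem \ref{ss}, (i) implies that
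\begin{equation}\label{su}
v\leq v\nu(-y)\quad\text{for all }y\in Y\text{ and }v\leq\nu(y).
\end{equation}
Condition \eqref{W} now reads $v\leq v\nu(y)\nu(-y)$, so (ii) implies \eqref{su} as well. Taking $v=\nu(y)$ in \eqref{su} shows that $Y$ is symmetric, and then \eqref{su} says that $\nu(y)$ is cartesian.

Conversely, (iii) clearly implies \eqref{W}. It also implies (i), by Theorem \ref{ss}: if $a=(y',y)$ and $v\leq\nu(y')\wedge\nu(y)$, then $v\,\delta(a)\geq v\,\nu(y'-y)\geq v\,\nu(y')\nu(y)=v$.

For the last assertion, \eqref{P} always implies \eqref{M}. Condition \eqref{M} with $v=\nu(y)$ gives symmetry. With $y=0$ it gives $v\leq v^2$ for every $v\in V$, whence $u\wedge w\leq(u\wedge w)^2\leq uw$ and $\otimes=\wedge$. If $\otimes=\wedge$ and $Y$ is symmetric, then \eqref{P} is immediate.
\end{proof}

For $\otimes=\wedge$ we recover the characterization in \cite[Theorem 6.5]{CM}. The absence of Mal'tsev objects for the other integral quantales sharpens \cite[Proposition 6.1]{CM}, according to which $\VGrp$ is then not unital.

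\begin{examples}\label{ex}
\begin{enumerate}
\item For Lawvere's quantale $P_+=([0,\infty],\geq,+)$, the $V$-groups are the generalized metric groups. None of them is a Mal'tsev object. The strongly unital, or weakly protomodular, ones are the symmetric ones with all distances in $\{0,\infty\}$.

\item The necessary condition $\nu(y)=\nu(-y)\nu(y)$ of \cite[Proposition 6.4]{CM} does not imply strong unitality. Let $V$ be the chain $\bot<w<u<\top=k$, with $u^2=u$ and $uw=w^2=\bot$. The group $\ZZ/2$ with $\nu(1)=u$ satisfies that condition, but $u$ is not cartesian.

\item Let $V=\cP M$ be the powerset of a commutative monoid $(M,\cdot,1)$, with the elementwise product and $k=\{1\}$. It suffices to check our conditions when $v$ is a singleton. So $Y$ is a Mal'tsev object exactly when
\[(\forall y\in Y)\ (\forall m\in\nu(y))\ (\exists m'\in\nu(-y))\quad mm'm=m.\]
It is protomodular, or equivalently weakly protomodular, exactly when the same holds with the equation $mm'=1$.

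For $M=(\{0,1\},\cdot)$, the terminal object is thus a Mal'tsev object which is not weakly protomodular. For $M=(\ZZ,+)$, the group $\ZZ$ with $\nu(n)=\{n\}$ is protomodular but not symmetric, while the trivial group with $\nu(0)=\NN$ is symmetric but has none of the three properties.

\item A product of two protomodular objects need not even be a Mal'tsev object. Let $V$ be obtained from $P_+$ by adding two incomparable elements $e,e'$ above $k$, and a new top $e\vee e'$. Extend the tensor by $uv=u\vee v$ when $u,v\neq\bot$ and one of them is new, keeping $\bot$ absorbing. This is a quantale, because in $P_+$ the equality $uv=\bot$ forces $u=\bot$ or $v=\bot$. The trivial groups with norms $e$ and $e'$ satisfy \eqref{P}, since $ve$ and $ve'$ lie above $k$ for $v\neq\bot$. Their product has norm $e\wedge e'=k$, and fails \eqref{M} because $P_+$ is not idempotent.
\end{enumerate}
In all these examples the underlying lattice of $V$ is a frame, so that $\VGrp$ is a regular category \cite[Section 4]{CM}.
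\end{examples}

The classification extends to the category $\VMon$ of all monoids in $(\VCat,\otimes)$. Its limits are formed as in $\Mon$, with the meet of the $V$-category structures.

\begin{corollary}
An object of $\VMon$ is protomodular, weakly protomodular, or a Mal'tsev object if, and only if, it is a $V$-group satisfying \eqref{P}, \eqref{W}, or \eqref{M}, respectively.
\end{corollary}

\begin{proof}
Suppose that $(Y,b)$ has one of the three properties. Every point of monoids over $Y$ lifts to $\VMon$, by pulling $b$ back along the projection, and every submonoid is a subobject with the induced structure. So $Y$ is a weakly protomodular or a Mal'tsev object of $\Mon$. Such monoids are groups, by \cite{GM} and \cite[Theorem 7.7]{MRV}. As $\VGrp$ is full and closed under limits in $\VMon$, $Y$ has the same property in $\VGrp$, and Theorem \ref{main} applies.

Conversely, let $Y$ be a $V$-group. The identities \eqref{dec1} and \eqref{dec2} use inverses only in $Y$, and so does the identity $(c,a)=(0,a+s(-y))+(c,s(y))$ in a pullback $C\times_YA$. Hence a subobject through which the relevant pair of morphisms factors contains all the elements. Take two elements, lying over $y_1$ and $y_2$, on which the ambient structure has the value $v$, and put $y=y_2-y_1$. Then $v\leq b(y_1,y_2)=\nu(y)$ and $b(-y_1,-y_2)=\nu(-y)$. Decompose both elements by the appropriate identity and compare them summand by summand. Since addition is a $V$-functor, the structure of the subobject on this pair is at least the right-hand side of \eqref{P}, \eqref{W} or \eqref{M}, respectively, and so at least $v$. The subobject is therefore not proper.
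\end{proof}

\section{The role of symmetry}\label{s:sym}

For cartesian $V$, the category $\VSym$ is protomodular \cite[Section 6]{CM}. We now find all the quantales with this property. For $v\in V$ put
\[v^+=\bigvee_{n\geq1}v^{2n},\qquad \bar v=\bigvee_{n\geq0}v^{2n+1},\]
so that $v\bar v=\bar v\bar v=v^+$, $\bar vv^+=vv^+\leq\bar v$ and $v^+v^+\leq v^+$.

\begin{theorem}\label{sym}
Let $V$ be any commutative and unital quantale.
\begin{enumerate}
\item $\VSym$ is a Mal'tsev category if, and only if, every symmetric $V$-group is a Mal'tsev object of $\VGrp$, if, and only if, $v\leq vv^+$ for all $v\in V$.
\item $\VSym$ is a protomodular category if, and only if, every symmetric $V$-group is a weakly protomodular object of $\VGrp$, if, and only if, $v\leq\bar v(k\wedge v^+)$ for all $v\in V$.
\item Every symmetric $V$-group is a protomodular object of $\VGrp$ if, and only if, $v\leq v(k\wedge v^+)$ for all $v\in V$.
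\end{enumerate}
\end{theorem}

\begin{proof}
If $Y$ is symmetric and $v\leq\nu(y)$, then writing $y=y-y+y-\dots+y$ gives $\bar v\leq\nu(y)=\nu(-y)$, whence $v^+\leq v\nu(-y)$. So the three inequalities imply \eqref{M}, \eqref{W} and \eqref{P}, respectively, for every symmetric $Y$. In (1) and (2), the statement about objects implies the one about $\VSym$, because this full subcategory is closed under limits.

For the remaining implications fix $v\in V$. Let $Y=\ZZ/2$ with $\nu(0)=k\vee v^+$ and $\nu(1)=\bar v$, and let $A=(\ZZ/2)^2$ with
\[\nu(0,0)=k\vee v^+,\qquad\nu(0,1)=v^+,\qquad\nu(1,0)=\nu(1,1)=\bar v.\]
By the relations preceding the theorem these are symmetric $V$-groups. The first projection $A\to Y$ and $y\mapsto(y,0)$ form a point.

In $A\times_YA=(\ZZ/2)^3$, the element $(1,1,1)$ has norm $\bar v$. Its final norm for $(y,i)\mapsto(y,i,0)$ and $(y,j)\mapsto(y,0,j)$ is
\[\bigvee_{y_1+y_2=1}\nu(y_1,1)\nu(y_2,1)=\bar vv^+=vv^+.\]
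If $\VSym$ is a Mal'tsev category, Lemma \ref{jse} yields $v\leq\bar v\leq vv^+$.

If $\VSym$ is protomodular, our point is strong in $\VSym$. Since $K$ is symmetric, Lemma \ref{jse} and \eqref{mu} yield $v\leq\nu(1,1)\leq\mu(1,1)=(k\wedge v^+)\bar v$.

Finally, if $Y$ is a protomodular object, then \eqref{P} at $y=1$ yields $v\leq v(k\wedge v\bar v)=v(k\wedge v^+)$.
\end{proof}

Among the quantales considered in \cite{CM}, we can also say exactly when symmetry is the right description of the protomodular and Mal'tsev objects. By a \emph{subgroup} of $V$ we mean a subset which is a group under $\otimes$; its neutral element may be any idempotent.

\begin{theorem}\label{verbatim}
Assume that the underlying lattice of $V$ is a frame. The following conditions are equivalent:
\begin{tfae}
\item in $\VGrp$, the protomodular objects, the Mal'tsev objects and the symmetric $V$-groups coincide;
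\item $v\leq v(k\wedge v^+)$ for all $v\in V$, and every subgroup of $V$ has exponent at most $2$.
\end{tfae}
\end{theorem}

\begin{proof}
(ii)$\implies$(i): In view of Theorem \ref{sym}(3), we only have to show that a Mal'tsev object $Y$ is symmetric. Let $u=\nu(y)$ and $p=\nu(-y)$. By \eqref{M}, $u\leq u^2p\leq\nu(y+y-y)=u$, and likewise $p=p^2u$. So $u$ and $p$ are mutually inverse in a subgroup with neutral element $up$, and therefore $u=p$.

(i)$\implies$(ii): The inequality holds by Theorem \ref{sym}(3). It implies that every $w$ with $w^2\leq w$ is idempotent, since then $w\leq ww^+\leq w^3\leq w^2$.

Let $G$ be a subgroup of $V$ with neutral element $\varepsilon$, let $u\in G$, and let $v\leq u$. The element $w=vu^{-1}$ satisfies $w\leq\varepsilon$, so $w^2\leq w\varepsilon=w$ and $w$ is idempotent. Multiplying $w^2=w$ by $u$ we obtain
\begin{equation}\label{idem}
v^2u^{-1}=v\varepsilon.
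\end{equation}
The element $\gamma=k\wedge u$ is idempotent too. So \eqref{idem} for $v=\gamma$, multiplied by $u$, gives $\gamma\varepsilon=\gamma u$, and then $\gamma=\gamma^2\leq\gamma u=\gamma\varepsilon\leq\varepsilon$. This holds for every element of $G$, in particular for the powers of $u$. By distributivity, $k\wedge u^+=\bigvee_{n\geq 1}(k\wedge u^{2n})\leq\varepsilon$. Hence, for all $v\leq u$,
\begin{equation}\label{GM}
v\leq v(k\wedge u^+)\leq v\varepsilon=v^2u^{-1}.
\end{equation}

Now make $G$ a $V$-group by setting $\nu(\varepsilon)=k\vee\varepsilon$ and $\nu(u)=u$ for $u\neq\varepsilon$. Condition \eqref{M} holds at $u\neq\varepsilon$ by \eqref{GM}. It holds at $\varepsilon$ because $\nu(\varepsilon)$ is idempotent, so that $v\leq\nu(\varepsilon)$ implies $v\leq vv^+\leq v^2\nu(\varepsilon)$. Thus $G$ is a Mal'tsev object. By (i) it is symmetric, which means that $u=u^{-1}$ for all $u\in G$.
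\end{proof}

\begin{examples}
\begin{enumerate}
\item If $k=\top$, each inequality of Theorem \ref{sym} reads $v\leq v^3$. So $\VSym$ is protomodular, or Mal'tsev, only when $\otimes=\wedge$.
\item Let $V=\cP M$. Testing on singletons, we find that $\VSym$ is a Mal'tsev category exactly when $M$ is a union of finite groups, and that it is protomodular exactly when $M$ is a torsion group. Using Examples \ref{ex}(3), the conditions of Theorem \ref{verbatim} hold exactly when $M$ is a group of exponent at most $2$.
\end{enumerate}
\end{examples}

\section{Relative protomodularity}\label{s:rel}

Given a pullback-stable class $S$ of points, a finitely complete category is \emph{$S$-protomodular} if the points in $S$ are strong and $S$ is closed under finite limits in the category of points (see \cite{BMMS}; we follow the formulation of \cite[Section 2]{CM26}). Such a class consists of stably strong points. Whether, in $\OrdGrp$, one may take all of them is the open problem of \cite[Section 4]{CRu}.

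\emph{In this section we assume that $V$ is non-degenerate, that is, $k\neq\bot$.} Given a split epimorphism of groups $d\colon A\to\ZZ$, with a chosen section, we obtain a point over $\Zv k$ by putting $\nu(a)=k$ if $a=0$ or $d(a)>0$, and $\nu(a)=\bot$ otherwise. We call it the \emph{lexicographic point} on $A$.

\begin{prop}
The stably strong points of $\VGrp$ are not closed under equalizers in the category of points. In particular, $\OrdGrp$ is not $S$-protomodular for the class $S$ of stably strong points.
\end{prop}

\begin{proof}
For a module $X$ over $R=\ZZ[1/2]$, let $L(X)$ be the lexicographic point on $X\rtimes\ZZ$, where $n$ acts as multiplication by $2^n$. (The group $\QQ\rtimes\ZZ$ is the one used in \cite{CRu} to produce a stably strong point without the product order.) We have
\[(x',0)+(x,n)-(x',0)=\bigl(x+(1-2^n)x',n\bigr).\]
So, by Theorem \ref{ss}, $L(X)$ is stably strong if, and only if, multiplication by $1-2^n$ is surjective on $X$ for every $n\geq1$. This is the case for $\QQ$ and for $\QQ/R$. It is not the case for $R$, in which $3$ is not invertible. But $L(R)$ is the equalizer of the two morphisms $L(\QQ)\to L(\QQ/R)$ induced by the quotient map and by the zero map.
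\end{proof}

To obtain a class closed under finite limits, we make the condition of Theorem \ref{ss} local. Given a point $(f\colon A\to Y,s)$ and $a\in A$, let $O(a)$ be the conjugacy class of $a$ in the subgroup generated by $a$ and $sf(a)$. Every element of this subgroup has the form $x+na$ with $x\in K$. So every $a'\in O(a)$ has the form $x+a-x$, and in particular $f(a')=f(a)$. Put
\[\rho(a)=\bigwedge_{a'\in O(a)}\kappa\bigl(a'-sf(a)\bigr).\]

\begin{definition}
We denote by $\cS$ the class of points such that
\[v\leq v\bigvee_{a'\in O(a)}\rho(a')\qquad\text{whenever }a\in A\text{ and }v\leq\nu(a).\]
\end{definition}

\begin{theorem}\label{Sproto}
For every $V$, the category $\VGrp$ is $\cS$-protomodular.
\end{theorem}

\begin{proof}
For $a'\in O(a)$ we have $\nu(a')=\nu(a)$ and $O(a')\subseteq O(a)$, hence $\rho(a)\leq\rho(a')$. Moreover $\rho(a')\leq\kappa(a'-sf(a))\leq\delta(a)$, so the points in $\cS$ are strong by Theorem \ref{ss}. Note also that a morphism of points $h$ maps $O(a)$ \emph{onto} $O(h(a))$.

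The projection $C\times_YA\to A$ from a pullback restricts to an isomorphism between the $V$-groups $K$, so it preserves $\rho$. Since $\nu(c,a)\leq\nu(a)$, it follows that $\cS$ is pullback-stable. The condition on $a$ involves only the subgroup generated by $a$ and $sf(a)$, with the induced norm, so $\cS$ is closed under equalizers. It clearly contains the terminal point.

It remains to consider an element $a=(a_1,a_2)$ of a product of two points in $\cS$. For every such element $\rho(a)=\rho(a_1)\wedge\rho(a_2)\geq\rho(a_1)\rho(a_2)$, because both factors lie below $k$. Let $v\leq\nu(a)$. We apply the defining condition first to $a_1$ and then to each $a_2'$, and we use that the projections are surjective on the sets $O(-)$:
\[v\leq\bigvee_{a'\in O(a)}v\,\rho(a'_1)\leq\bigvee_{a'\in O(a)}\ \bigvee_{a''\in O(a')}v\,\rho(a'_1)\rho(a''_2)\leq v\bigvee_{a''\in O(a)}\rho(a'').\]
The last inequality holds since $\rho(a_1')\leq\rho(a_1'')$ and $O(a')\subseteq O(a)$.
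\end{proof}

When $\otimes=\wedge$, the class considered in \cite{CMFM,CM26} consists of the points with the product structure, $\nu(x+s(y))=\nu(x)\wedge\nu(y)$ for $x\in K$ and $y\in Y$. To separate it from $\cS$ we need a rather special group. We build it by the method which Osin \cite{Osin} devised to obtain groups with two conjugacy classes, and which was developed further in \cite{Min}. \emph{From here on we write groups multiplicatively.}

Let $G$ be a torsion-free group which is hyperbolic relative to a subgroup $Z$. An element of $G$ is \emph{hyperbolic} if it is not conjugate to an element of $Z$. We use the following known facts.
\begin{enumerate}[(H1)]
\item A hyperbolic element $g$ lies in a unique maximal cyclic subgroup $E(g)$, which contains the centralizer of $g$, and $G$ is hyperbolic relative to $\{Z,E(g)\}$ \cite[Section 2]{Osin}.
\item If $G$ is hyperbolic relative to $\{Z,E\}$, with $E$ finitely generated, then the HNN extension of $G$ along a monomorphism $E\to Z$ is hyperbolic relative to $Z$ \cite[Section 2]{Osin}.
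\item Let $H\leq G$ be a non-cyclic subgroup containing a hyperbolic element, let $g\in G$, and let $U\subseteq G$ be finite. Then there is an epimorphism $\eta\colon G\to G'$, injective on $Z\cup U$, such that $G'$ is torsion-free and hyperbolic relative to $\eta(Z)$, $\eta(g)\in\eta(H)$, and $\ker\eta$ is normally generated by elements of $gH$.
\end{enumerate}
Fact (H3) is \cite[Theorem 2.4]{Osin}, in the form stated in \cite[Section 2]{Min}. In a torsion-free group such a subgroup $H$ is \emph{suitable}, as required there, by \cite[Section 3]{AMO}.

\begin{lemma}\label{monster}
There are a group $A$, a homomorphism $d\colon A\to\ZZ$ with non-trivial kernel $X$, and $z\in A$ with $d(z)=1$, such that, for every $n\geq1$:
\begin{enumerate}
\item every $g\in A$ with $d(g)=n$ is conjugate to $z^n$;
\item for every $x\in X\setminus\{1\}$, the elements $z^{nj}xz^{-nj}$, $j\in\ZZ$, generate $X$.
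\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{stage} we mean a countable torsion-free group $G$, with a homomorphism $d\colon G\to\ZZ$ and elements $z$ and $x_0\neq1$, such that $d(z)=1$, $d(x_0)=0$, and $G$ is hyperbolic relative to $\langle z\rangle$. Morphisms of stages are homomorphisms preserving $d$, $z$ and $x_0$. The free group on $z$ and $x_0$ is a stage $G_0$. We show that each of the following tasks can be accomplished by a morphism from a given stage $G$ to another stage.

(a) \emph{Given $g$ with $d(g)=n\geq1$, make $g$ conjugate to $z^n$.} If $g$ is conjugate to a power of $z$, that power is $z^n$ and there is nothing to do. Otherwise let $E(g)=\langle h\rangle$. Then $d(h)\neq0$, so we may form the HNN extension
\[G'=\langle G,q\mid qhq^{-1}=z^{d(h)}\rangle.\]
It contains $G$, it is torsion-free, and it is hyperbolic relative to $\langle z\rangle$ by (H1) and (H2). Setting $d(q)=0$ makes it a stage. As $g$ is a power of $h$, we have $qgq^{-1}=z^n$.

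(b) \emph{Given $n\geq1$ and $x,g\in\ker d$ with $x\neq1$, make $g$ belong to the subgroup $H$ generated by the $z^{nj}xz^{-nj}$.} The element $x$ is hyperbolic, since $d(x)=0$ and $x\neq1$. Suppose that $H$ were cyclic. As $z^n$ normalizes $H$, the element $z^{2n}$ would centralize $x$, and so would lie in $E(x)$. This is impossible, because $d$ vanishes on $E(x)$. Hence (H3) applies to $H$ and $g$, with $U=\{x_0\}$. Since $gH\subseteq\ker d$, the homomorphism $d$ factors through $\eta$, and $G'$ is the required stage.

Each stage has countably many tasks, and an accomplished task remains so under morphisms. By a diagonal enumeration we get a sequence of stages $G_0\to G_1\to\cdots$ in which every task of every $G_i$ is treated at some later step; a task of type (b) is skipped if the image of $x$ has become trivial. Let $A$ be the direct limit. It satisfies (1) and (2), and $X\neq1$ because $x_0$ is non-trivial in every $G_i$.
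\end{proof}

\begin{theorem}
When $\otimes=\wedge$, the class $\cS$ strictly contains the class of points with the product structure. In particular, $\OrdGrp$ is $S$-protomodular for a class $S$ strictly larger than that of the points with the product order.
\end{theorem}

\begin{proof}
In a point with the product structure, $\nu(a)=\nu(a')\leq\nu(a'\,sf(a)^{-1})$ for all $a'\in O(a)$. Thus $\nu(a)\leq\rho(a)$, and the point is in $\cS$.

Now consider the lexicographic point on the group $A$ of Lemma \ref{monster}, with section $n\mapsto z^n$. It does not have the product structure, since $\nu(xz)=k$ and $\nu(x)=\bot$ for $x\in X\setminus\{1\}$. To see that it is in $\cS$, let $\nu(a)\neq\bot$ and $n=d(a)$. As $\rho(z^n)=k$, it is enough to show that $z^n\in O(a)$. This is clear if $a=z^n$. Otherwise $n\geq1$, and Lemma \ref{monster}(2), applied to $x=az^{-n}$, shows that the subgroup generated by $a$ and $z^n$ contains $X$. By Lemma \ref{monster}(1), $gag^{-1}=z^n$ for some $g\in A$. Writing $g=z^jx'$ with $x'\in X$, we get $z^n=x'a\,x'^{-1}\in O(a)$.
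\end{proof}

\begin{remark}
We do not know whether $\cS$ is maximal among the classes $S$ for which $\VGrp$ is $S$-protomodular.
\end{remark}

\end{document}
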